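\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Maximal entropy measures for H\'enon maps]{A quadratic H\'enon map
  with positive entropy\\ can have two ergodic measures\\ of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Uniqueness of the measure of maximal entropy fails in the real quadratic
H\'enon family. Every sufficiently small positive number is the topological
entropy of an area-contracting quadratic H\'enon map with at least two ergodic
measures of maximal entropy.
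\end{abstract}
\maketitle

\section{Introduction}
The real quadratic \emph{H\'enon maps} are
\[
  f_{a,b}(x,y)=(a-x^2-by,\;x),\qquad (x,y)\in\mathbb R^2 .
\]
The Jacobian is \(b\), so \(f_{a,b}\) is a diffeomorphism when \(b\ne0\).
Its bounded two-sided orbits fill a compact set \(K\), and
\(\htop(f_{a,b})\) denotes the topological entropy on \(K\).
A \emph{measure of maximal entropy} is an invariant probability measure on
\(K\) whose entropy equals \(\htop(f_{a,b})\). Newhouse's theorem provides
at least one~\cite{Newhouse}.

Buzzi, Crovisier and Sarig showed that a \(C^\infty\) surface diffeomorphism
of positive entropy has finitely many ergodic measures of maximal entropy,
and only one if it is transitive~\cite{BCS}. Lin and Tian recently showed that
transitivity and positive entropy leave room for at most one already in class
\(C^{1+\alpha}\)~\cite{LT}. A H\'enon map need not be transitive on \(K\),
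so these theorems do not decide whether positive entropy implies uniqueness in
the H\'enon family.

It does in the two closest families, with no transitivity assumption.
A real quadratic polynomial of positive entropy has a unique measure of maximal
entropy by the work of Hofbauer~\cite{Hofbauer}, and so does every complex
H\'enon map by the work of Bedford, Lyubich and Smillie~\cite{BLS}.
The latter result also covers real H\'enon maps of entropy \(\log2\).
Berger, answering a question of Lyubich and Pesin, proved uniqueness for
strongly regular H\'enon-like maps~\cite{Berger}, and Obata proved it for the
standard map with large parameter~\cite{Obata}.
We show that it fails for real H\'enon maps in general.

\begin{theorem}\label{thm:main}
There is \(\eta_0>0\) with the following property. For every
\(\eta\in(0,\eta_0)\), there are \(a\in\mathbb R\) and \(0<b<1/3\) such that
\(\htop(f_{a,b})=\eta\) and \(f_{a,b}\) has at least two ergodic measures of
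maximal entropy.
\end{theorem}

The two measures differ in how they turn around a saddle fixed point.
One is carried by orbits that pass from one side of this point to the other at
every iterate, and the other gives these orbits zero mass.
As the parameters vary, the maximum passes from one kind of measure to the
other, as in a first-order phase transition.

\begin{theorem}\label{thm:jump}
On the set of parameters with \(0<b<1/3\) and \(\htop(f_{a,b})>0\), there is no
weak-\(*\) continuous choice of an ergodic measure of maximal entropy.
\end{theorem}

The proof is guided by a known feature of the family: the order of its
bifurcations changes with the Jacobian~\cite{HW}, so entropy need not first
appear through the period-doubling cascade of the fixed point.
Crovisier, Pujals and Tresser described the zero entropy maps with
\(|b|<1/4\)~\cite{CPT}. We do not use their description. The main step here is a
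lower bound on the entropy at any parameter where the two kinds of measures can
merge. It rests on a maximum principle for the reciprocals of orbit coordinates.

The argument uses no numerical computation. It does not locate the parameters
explicitly, and it says nothing about the cases \(b<0\) and \(b=1\).

\subsection*{Organization of this paper}
Section~\ref{sec:triangle} introduces a triangle of parameters and identifies
the kind of maximizing measure on two of its sides.
Section~\ref{sec:passages} gives a criterion for positive entropy and applies
it to the third side. Section~\ref{sec:stop} applies the criterion to orbits
that stop alternating, and Section~\ref{sec:compare} deduces both theorems.

\subsection*{AI Declaration}
The proofs and the text of this paper were produced by an AI system, Claude.

\section{Alternating orbits in a triangle of parameters}\label{sec:triangle}

Two-sided orbits \((x_n,x_{n-1})_{n\in\mathbb Z}\) of \(f_{a,b}\) correspond to
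solutions of
\begin{equation}\label{eq:orbit}
  x_{n+1}+bx_{n-1}=a-x_n^2\qquad(n\in\mathbb Z).
\end{equation}
We use the parameter \(\lambda=(q,b)\), where \(a=q^2+(1+b)q\), so that the
constant sequence \(q\) is a solution. Write \(f_\lambda=f_{a,b}\) and
\(h(\lambda)=\htop(f_\lambda)\). Throughout, \(\lambda\) belongs to the triangle
\[
  \Delta=\{(q,b): b\ge0,\ (1+b)/2\le q\le 1-b\},
\]
whose sides are
\[
  \partial_0=\{b=0\},\qquad \partial_1=\{2q=1+b\},\qquad
  \partial_2=\{q=1-b\}
\]
(Figure~\ref{fig:triangle}). In \(\Delta\) we have \(b\le1/3\),
\(1/2\le q\le1\) and \(a\le2-2b\). The two ends of \(\partial_0\) correspond to
the interval maps \(3/4-x^2\) and \(2-x^2\), of entropy \(0\) and \(\log 2\).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\footnotesize]
  \fill[black!8] (0,0) -- (8,0) -- (2.67,3) -- cycle;
  \draw (0,0) -- (8,0) -- (2.67,3) -- cycle;
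  \draw[line width=1pt,densely dashed]
    (0,0) .. controls (2.2,.9) and (4,.5) .. (6.22,1);
  \node at (3.3,.92) {\(\Gamma\)};
  \node[below] at (4,0) {\(\partial_0\)};
  \node[above left] at (1.33,1.5) {\(\partial_1\)};
  \node[above right] at (5.1,1.63) {\(\partial_2\)};
  \node[below] at (0,0) {\((1/2,0)\)};
  \node[below] at (8,0) {\((1,0)\)};
  \node[above] at (2.67,3) {\((2/3,1/3)\)};
\end{tikzpicture}
\caption{The triangle \(\Delta\). When the entropy is small and positive, the
maximizing measures are alternating on \(\partial_0\) and are not alternating
on \(\partial_1\). The entropy is positive on \(\partial_2\).
The continuum \(\Gamma\) of Section~\ref{sec:compare} is drawn schematically.}
\label{fig:triangle}
\end{figure}

Let \(X_\lambda\) be the set of bounded solutions of \eqref{eq:orbit}.
For such a solution, \(r=\sup|x_n|\) satisfies \(r^2\le 2-2b+(1+b)r\), so
\(r\le2\). Thus \(X_\lambda\) is a compact shift-invariant subset of
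\([-2,2]^{\mathbb Z}\). The shift on \(X_\lambda\) is conjugate to
\(f_\lambda|_K\) when \(b>0\), and is its natural extension when \(b=0\).
We regard all invariant measures as measures on \(X_\lambda\), which does not
change their entropy.

\subsection*{Continuity of entropy}
We take the following terms from \cite[Sections~2 and~3]{LT}.
A path in a rectangle \(R\) from one vertical side to the other is a
\emph{horizontal crossing}. A compact set \(F\subset R\) \emph{carries a passage
of duration \(n\)} if each horizontal crossing has a subpath in \(F\) that
\(f_\lambda^n\) maps to a horizontal crossing of \(R\).

\begin{lemma}\label{lem:passage}
If \(d\) pairwise disjoint compact subsets of \(R\) carry passages of the same
duration \(n\), then \(h(\lambda)\ge n^{-1}\log d\).
\end{lemma}

\begin{proof}
Consider the compact set of points whose forward \(f_\lambda^n\)-orbits stay in
the union of these subsets. Nested subpaths of one crossing realize every
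itinerary, so this set factors onto the one-sided full shift on \(d\) symbols.
Compactly supported invariant measures are carried by \(K\), and the
variational principle gives the bound.
\end{proof}

\begin{lemma}\label{lem:continuity}
The function \(h\) is continuous on \(\Delta\), and each \(X_\lambda\) has an
ergodic measure of maximal entropy. If \(\lambda_k\to\lambda\) and \(\mu_k\) has
maximal entropy on \(X_{\lambda_k}\), then every weak-\(*\) limit point of
\((\mu_k)\) has maximal entropy on \(X_\lambda\).
\end{lemma}

\begin{proof}
For \(C^\infty\) self-maps of a compact manifold, \(h_\mu(f)\) is upper
semicontinuous in the pair \((f,\mu)\)~\cite{Yomdin,Newhouse}
(see also \cite{Buzzi}). To apply this theorem, multiply \(f_\lambda\) by a
fixed smooth cutoff equal to \(1\) on \([-3,3]^2\) and extend the result to the
sphere. Together with the ergodic decomposition, the theorem gives existence
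and upper semicontinuity of \(h\). It also gives the last assertion once \(h\)
is known to be continuous.

When \(b>0\), Katok's theorem approximates the entropy of a maximizing measure
by horseshoes near its support (\cite{Katok} and \cite[Theorem~S.5.9]{KH}).
Their persistence gives lower semicontinuity.

When \(b=0\), we argue as in \cite{MZ}. Put \(Q(x)=a-x^2\) and let
\(0<\eta<h(\lambda)\). By Misiurewicz's theorem~\cite{Misiurewicz}, there are
\(n\), a compact interval \(J\), and \(d>e^{n\eta}\) disjoint compact intervals
\(I_j\subset\operatorname{int}J\) with \(Q^n(I_j)\supset J\). Here \(J\) lies in
the \(Q\)-invariant interval \([-1-q,1+q]\subset[-2,2]\).
Let \(I\) be the convex hull of the \(I_j\) and put \(R=I\times[-3,3]\).
Since \(f_\lambda^n(x,y)=(Q^nx,Q^{n-1}x)\), the sets \(I_j\times[-3,3]\) carry
passages of duration \(n\) for all parameters near \(\lambda\).
These parameters have entropy greater than \(\eta\) by Lemma~\ref{lem:passage}.
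\end{proof}

\subsection*{Alternating orbits}
Call \(x\in X_\lambda\) \emph{alternating} if the sequence
\((-1)^n(x_n-q)\) is nonnegative or is nonpositive. The alternating solutions
form a compact shift-invariant set \(A_\lambda\). An ergodic measure \(\mu\) is
\emph{alternating} if \(\mu(A_\lambda)=1\).

The substitution \(x_n=q-(-1)^nU_n\) turns \eqref{eq:orbit} into
\begin{equation}\label{eq:U}
  U_{n+1}+bU_{n-1}=\phi_n(U_n),\qquad \phi_n(t)=2qt-(-1)^nt^2 .
\end{equation}
This equation is invariant under even shifts. Up to a shift by one index, the
alternating solutions are those with \(U\ge0\). From \eqref{eq:U},
\begin{equation}\label{eq:bound}
  n\text{ even and }U_{n-1},U_n,U_{n+1}>0
  \quad\Longrightarrow\quad U_n<2q,\quad U_{n+1}\le q^2 .
\end{equation}
If \(U,U'\) correspond to \(x,x'\), their difference \(D\) satisfies
\begin{equation}\label{eq:difference}
  D_{n+1}+bD_{n-1}=(x_n+x_n')D_n .
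\end{equation}
When \(b>0\), two consecutive terms determine a solution. Hence for \(b>0\)
and \(U\ne U'\),
\begin{equation}\label{eq:zero}
  D_n=0\quad\Longrightarrow\quad D_{n-1}D_{n+1}<0 .
\end{equation}
In particular, \eqref{eq:zero} applies to every nonzero solution \(D=U\).

\begin{lemma}\label{lem:bottom}
Let \(\lambda\in\partial_0\). If \(\phi_1(q^2)\ge2q\), then
\(h(\lambda)\ge\frac12\log2\). Otherwise every ergodic measure of positive
entropy is alternating.
\end{lemma}

\begin{proof}
In the coordinate \(U=q-x\), the second iterate of \(Q(x)=a-x^2\) is
\(\phi_1\circ\phi_0\). It vanishes at \(0\) and \(2q\) and equals
\(\phi_1(q^2)\) at \(q\). In the first case it maps each of \([0,q]\) and
\([q,2q]\) over their union, which gives the entropy bound.

In the second case \(Q(a)=q-\phi_1(q^2)>-q\), so \(Q\) maps \([-q,a]\) into
itself. Bounded two-sided orbits lie in \([-1-q,a]\), and points of
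\((-1-q,-q)\) move to the right until they enter \([-q,a]\).
Thus every recurrent orbit other than the fixed point \(-1-q\) has
\(x_n+q\ge0\) for all \(n\). It is alternating because
\(x_{n+1}-q=-(x_n+q)(x_n-q)\).
\end{proof}

The next estimate is our first use of area contraction.

\begin{lemma}\label{lem:product}
Let \(0<b<1\) and \(\rho=(1-b)/(1+b)\). Suppose that \(D_n>0\) for \(n\le1\)
and that \(D_{n+1}+bD_{n-1}=c_nD_n\) for \(n\le0\), with \((c_n)_{n\le0}\)
bounded. Then there is \(C>0\) such that
\[
  \prod_{n=-k}^{0}\frac{c_n}{1+b}\ge C^{-1}D_{-k}^{-\rho}\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
Put \(\alpha=1/(1+b)\) and \(\beta=b/(1+b)\). The weighted inequality between
arithmetic and geometric means gives
\[
  \frac{c_n}{1+b}\ge
  \Bigl(\frac{D_{n+1}}{D_n}\Bigr)^{\alpha}
  \Bigl(\frac{D_{n-1}}{D_n}\Bigr)^{\beta}.
\]
The product is therefore at least
\((D_1/D_{-k})^\alpha(D_{-k-1}/D_0)^\beta\).
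Now use \(D_{-k}\le c_{-k-1}D_{-k-1}\) and \(\alpha-\beta=\rho\).
\end{proof}

\begin{lemma}\label{lem:flip}
Let \(\lambda\in\partial_1\) and \(b>0\). No solution of \eqref{eq:U} is
positive for all sufficiently negative indices. Consequently \(A_\lambda\)
consists of the constant sequence \(q\).
\end{lemma}

\begin{proof}
Suppose, after an even shift, that \(U_n>0\) for \(n\le1\).
These terms are bounded by \eqref{eq:bound}. The numbers
\(u_n=x_n-q=\pm U_n\) satisfy \(u_{n+1}+bu_{n-1}+(1+b)u_n=-U_n^2\). Summing gives
\[
  2(1+b)\sum_{n=-k}^0u_n=-\sum_{n=-k}^0U_n^2+O(1).
\]
Apply Lemma~\ref{lem:product} with \(D=U\) and \(c_n=x_n+q=1+b+u_n\), and use
\(1+t\le e^t\). For some \(C'>0\) and all \(k\ge0\), we obtain
\[
  U_{-k}^{\rho}\ge C'\exp\Bigl(\frac1{2(1+b)^2}\sum_{n=-k}^0U_n^2\Bigr).
\]
Thus \(U_{-k}\) is bounded away from zero. The sum then diverges, so \(U_{-k}\)
is unbounded, a contradiction. The last assertion follows because a nonzero
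nonnegative solution is positive by \eqref{eq:zero}.
\end{proof}

\section{Passages near a dissipative saddle}\label{sec:passages}

In this section \(b>0\), and we treat two fixed points at once.
In both cases the orbit equation takes the form
\(U_{n+1}+bU_{n-1}=\phi_n(U_n)\), with \(c=\phi_n'(0)>1+b\).
\begin{enumerate}
\item[(Q)] Here \(\lambda\notin\partial_1\), the equation is \eqref{eq:U}, and
\(c=2q\).
\item[(P)] Here \(\lambda\in\partial_2\), so \(a=2-2b\). We put \(U_n=x_n+2\),
which gives \(\phi_n(t)=4t-t^2\) and \(c=4\).
\end{enumerate}
Property \eqref{eq:zero} holds in both cases. In case (P), every positive
solution satisfies \(U_n<4\) for all \(n\).

The map \(g(U_0,U_1)=(U_2,U_3)\) is affinely conjugate to \(f_\lambda^2\) and
preserves orientation. Let \(\tau>1>\sigma>0\) be the roots of \(t^2-ct+b\), so
that \(\sigma\tau=b\) and \(\sigma<b\). The origin is a saddle of \(g\), with
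eigenvalues \(\tau^2,\sigma^2\) and eigenvectors \((1,\tau),(1,\sigma)\).
Linearizing \(g\) on the two invariant manifolds gives continuous families of
solutions \(V(s)\) and \(S(r)\), with \(s,r\in\mathbb R\), such that
\begin{equation}\label{eq:families}
\begin{aligned}
  V_{n+2}(s)&=V_n(\tau^2s), &
  V_n(s)&=s\tau^n(1+o(1))\quad\text{as }s\tau^n\to0,\\
  S_{n+2}(r)&=S_n(\sigma^2r), &
  S_n(r)&=r\sigma^n(1+o(1))\quad\text{as }r\sigma^n\to0 .
\end{aligned}
\end{equation}
They parametrize, injectively, all solutions that tend to zero as
\(n\to-\infty\) and as \(n\to+\infty\), respectively.

\begin{lemma}\label{lem:stable}
There is \(r_0>0\) such that \(S_0(r),S_1(r)>0\) for \(0<r<r_0\), and
\(S_0(r_0)=0<S_1(r_0)\).
\end{lemma}

\begin{proof}
By \eqref{eq:families}, the condition that \(S_n(r)>0\) for all \(n\ge0\) is
open in \(r>0\) and holds for small \(r\). If it first fails at \(r_0\), then
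\(S_n(r_0)\ge0\) for \(n\ge0\), and by \eqref{eq:zero} only \(S_0(r_0)\) can
vanish. This gives the lemma.

Suppose that the condition never fails. By \eqref{eq:families}, every \(S(r)\)
with \(r>0\) is then positive on \(\mathbb Z\). We choose \(2\)-periodic
sequences \(\theta_n>\sigma\) and \(m_n\) such that \(\theta_0\theta_1<1\) and
\begin{equation}\label{eq:theta}
\begin{gathered}
  b<\theta_n(c-m_n-\theta_{n+1}),\\
  \phi_{n+1}(t)\ge(c-m_n)t\quad\text{for }0\le t\le\theta_nS_n(r),\ r>0 .
\end{gathered}
\end{equation}
In case (P), take \(\theta_n=1/2\) and \(m_n=2\).
In case (Q), take \(\theta_1=q\), \(m_1=q^3\), \(m_0=0\), and \(\theta_0\)
slightly larger than \(b/q\). The second line of \eqref{eq:theta} follows from
\eqref{eq:bound}. The first is clear for even \(n\), and for odd \(n\) it
follows from \(2b<2q^2-q^4\). This inequality holds in \(\Delta\), since
\[
\begin{aligned}
  2q^2-q^4-2b&\ge 56/81-2/3>0 &&\text{if }q\ge2/3,\\
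  2q^2-q^4-2b&\ge 2(1-q)^2-q^4\ge 2/81 &&\text{if }q\le2/3 .
\end{aligned}
\]

The condition that \(S_{n+1}(r)<\theta_nS_n(r)\) for all \(n\ge0\) is also open
in \(r>0\) and holds for small \(r\). At a first failure, the weak inequalities
hold, with equality for some \(n\). Then \eqref{eq:theta} gives
\[
  bS_n=\phi_{n+1}(S_{n+1})-S_{n+2}
  \ge(c-m_n-\theta_{n+1})\theta_nS_n>bS_n,
\]
which is impossible. Hence \(S_0(\sigma^2r)<\theta_0\theta_1S_0(r)\) for all
\(r>0\). It follows that \(S_0\) is unbounded on \((0,\infty)\), whereas
positive solutions satisfy \(S_0<c\).
\end{proof}

The next proposition allows a homoclinic orbit to be tangential. The source of
entropy in that case is the mechanism of Gavrilov and Shilnikov~\cite{GS}
(see also \cite{HoW}). We give a direct proof with passages, which needs no
information on the order of contact.

\begin{proposition}\label{prop:entropy}
In case \textup{(P)} or \textup{(Q)}, suppose that for some \(s>0\) the solution
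\(V(s)\) has a nonpositive term or tends to zero as \(n\to+\infty\).
Then \(h(\lambda)>0\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, the stable arc
\(\delta=\{(S_0(r),S_1(r)):0\le r\le r_0\}\) has both endpoints on the vertical
axis and otherwise lies in the open positive quadrant. Together with the
segment between its endpoints, it bounds an open Jordan domain \(\Omega\) in
that quadrant. Orient \(\delta\) away from the origin, so that \(\Omega\) is on
its left. Since \(\tau>\sigma\), the unstable branch
\(\gamma(s)=(V_0(s),V_1(s))\) lies in \(\Omega\) for small \(s>0\)
(Figure~\ref{fig:arcs}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\footnotesize]
  \def\stablearc{(0,0) .. controls (2,.2) and (4.2,.5) .. (4.2,1.3)
    .. controls (4.2,2.4) and (1.8,2.8) .. (0,2.8)}
  \fill[black!10] \stablearc -- cycle;
  \draw[->] (0,0) -- (5.4,0) node[right] {\(U_0\)};
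  \draw[->] (0,0) -- (0,3.2) node[above] {\(U_1\)};
  \draw[densely dashed,line width=.85pt] \stablearc;
  \draw[line width=.85pt] (0,0) .. controls (1.1,2.2) and (3,2.2) .. (4.2,1.3);
  \fill (4.2,1.3) circle (1.4pt) node[right] {\(\gamma(s^*)\)};
  \node at (2.2,1.5) {\(\gamma\)};
  \node at (3.3,2.55) {\(\delta\)};
  \node at (.55,2.2) {\(\Omega\)};
\end{tikzpicture}
\caption{The stable arc \(\delta\) (dashed) and the unstable branch \(\gamma\)
(solid), up to its first exit from \(\Omega\).}
\label{fig:arcs}
\end{figure}

The branch cannot stay in \(\Omega\). If it did, every \(V(s)\) with \(s>0\)
would be positive by \eqref{eq:families}. One of them would then tend to zero,
so it would equal some \(S(r)\) with \(r>0\), and \(\gamma(\tau^{2k}s)\) would
lie on \(\delta\) for large \(k\).
Let \(s^*>0\) be the first parameter with \(\gamma(s^*)\notin\Omega\).
Then \(V_n(s^*)\ge0\) for \(n\le1\), and \eqref{eq:zero} gives \(V_0(s^*)>0\).
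Thus \(\gamma\) arrives from the left at an interior point of \(\delta\).

By Hartman's theorem~\cite{Hartman}, a saddle of a \(C^2\) planar
diffeomorphism is \(C^1\) linearizable. Choose a \(C^1\) chart containing
\([-1,1]^2\) in which \(g(\xi,\zeta)=(\tau^2\xi,\sigma^2\zeta)\) and \(\gamma\)
starts along the positive \(\xi\)-axis. In this chart, the left side of the
stable branch is \(\xi>0\). The map \(g\) preserves the sides of that branch,
since it preserves its direction and the orientation of the plane.
Take a short arc \(\gamma([s^*-\varepsilon,s^*])\) and iterate it backward and
forward into the chart. We obtain a compact interval \(J\subset(0,1)\) with
\(J\cap\tau^{-2}J=\varnothing\), an integer \(k\), and \(d>0\), such that
\(g^k(J\times\{0\})\) is an arc in \((-1,1)^2\) with one endpoint on \(\xi=0\)
and the other on \(\xi=2d\).

Put \(R=J\times[-\sigma^{2n},\sigma^{2n}]\). For large \(n\), the
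\(g^k\)-image of any horizontal crossing of \(R\) lies in \((-1,1)^2\) and
joins \(\{\xi\le C\sigma^{2n}\}\) to \(\{\xi\ge d\}\), where \(C\) does not
depend on \(n\). Since \(\sigma\tau<1\), we can fix \(n\) so large that
\[
  \tau^{-2m}J\subset(C\sigma^{2n},d)\qquad\text{for }m=n\text{ and }m=n+1 .
\]
For either value of \(m\), the image path contains a horizontal crossing of
\(\tau^{-2m}J\times[-1,1]\), and \(g^m\) maps this to a horizontal crossing of
\(R\). Hence the two disjoint compact sets
\[
  F_m=R\cap g^{-k}\bigl(\tau^{-2m}J\times[-1,1]\bigr),\qquad m=n,\ n+1,
\]
carry passages of durations \(2(k+m)\). Following each passage by the other
shows that both sets carry passages of duration \(2(2k+2n+1)\).
Lemma~\ref{lem:passage} completes the proof.
\end{proof}

\begin{lemma}\label{lem:right}
We have \(h>0\) on \(\partial_2\).
\end{lemma}

\begin{proof}
The entropy is \(\log2\) when \(b=0\). For \(b>0\) we are in case (P).
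By Proposition~\ref{prop:entropy}, it suffices to rule out that every \(V(s)\)
with \(s>0\) is positive. Suppose that they all are.

If \(V_{n-1}\le V_n/3\) and \(V_n\le2/3\), then
\(V_{n+1}\ge(4-\frac23-\frac19)V_n\ge3V_n\).
Since \(\tau>3\), each \(V(s)\) at least triples at every step until it exceeds
\(2/3\). Hence there is a first \(s_1>0\) with \(\max_{n\le-1}V_n(s_1)=2/3\),
and it satisfies \(V_{-1}(s_1)=2/3\) and \(V_0(s_1)\ge2\).
Choose \(s\in(0,s_1]\) with \(V_0(s)=2\), and put \(t=bV_{-1}(s)\le2b/3\).
For this solution,
\[
  V_1=4-t,\qquad V_2=t(4-t)-2b\le\tfrac23b,\qquad
  V_3\le4V_2-bV_1\le b\bigl(t-\tfrac43\bigr)<0,
\]
a contradiction.
\end{proof}

\section{Orbits that stop alternating}\label{sec:stop}

We return to \eqref{eq:U} and allow every \(\lambda\in\Delta\).
A bounded solution \(U\) \emph{terminates} if there is an index \(M\) such that
\begin{enumerate}
\item \(U_n\ge0\) for \(n\le M\), and \(U_M\ge1/6\), and
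\item \(U_{n+1}\le U_n/2\) for every \(n\ge M\) such that
\(U_M,\ldots,U_n\) are all positive.
\end{enumerate}
Such a solution either has a nonpositive term after \(M\), or stays positive
and tends to zero. Let \(E\) be the set of \(\lambda\in\Delta\) that admit a
terminating solution. We may take \(M\in\{0,1\}\) by an even shift, and for
fixed \(M\) both conditions are closed in the product topology.
Hence \(E\) is compact.

\begin{lemma}\label{lem:limit}
Let \(\lambda_k\to\lambda\), and let \(U^k\) be bounded solutions of
\eqref{eq:U} at \(\lambda_k\) that converge termwise to a positive sequence
\(U\). If each \(U^k\) has a nonpositive term of positive index, then
\(\lambda\in E\).
\end{lemma}

\begin{proof}
For large \(k\), there are \(N_k\ge0\) and \(L_k\to\infty\) such that \(U^k\)
is positive on \([-L_k,N_k]\) and \(U^k_{N_k+1}\le0\).
At any parameter in \(\Delta\), a solution \(W\) with \(0<W_n\le1/6\) and
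\(W_{n+1}\le W_n/2\) satisfies
\[
  bW_{n-1}\ge\bigl(2q-\tfrac16-\tfrac12\bigr)W_n
  \ge\bigl(b+\tfrac13\bigr)W_n .
\]
This forces \(b>0\) and \(W_{n-1}\ge2W_n\), since \(b\le1/3\).
Apply this observation to \(U^k\), starting at \(N_k\) and moving backward.
We reach an index \(M_k\le N_k\) with \(U^k_{M_k}>1/6\) such that
\(U^k_n>0\) and \(U^k_{n+1}\le U^k_n/2\) for \(M_k\le n\le N_k\).
Thus \(U^k\) satisfies (2) with \(M=M_k\).

If \(M_k<0\), then \(U^k_0\le3\cdot2^{M_k}\), because \(|U^k_n|\le3\).
As \(U^k_0\to U_0>0\), the indices \(M_k\) are bounded below, and so
\(M_k+L_k\to\infty\). Shift each \(U^k\) by an even integer that moves \(M_k\)
into \(\{0,1\}\). A subsequential limit of the shifted solutions terminates.
\end{proof}

We will show that \(h>0\) on \(E\). The difficulty is that a terminating
solution need not lie on the unstable manifold of the fixed point, so
Proposition~\ref{prop:entropy} does not apply to it directly.
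We compare it with that manifold by means of the following maximum principle.
Its counterpart for \(b=0\) is the familiar cross-ratio inequality for maps
with negative Schwarzian derivative.

\begin{lemma}\label{lem:reciprocal}
Let \(b>0\) and \(\kappa=2q/(1+b)>1\). Let \(U,V\) be solutions of
\eqref{eq:U} with \(0<V_n<U_n\) for \(n\le m\), and put \(w_n=1/V_n-1/U_n\).
Then either \(w_n\to0\) as \(n\to-\infty\), or \(w_{n-1}\ge\kappa w_n\) for all
\(n\le m\).
\end{lemma}

\begin{proof}
Fix \(n<m\) and put \(\epsilon=-(-1)^n\). Taking reciprocals in \eqref{eq:U}
shows that \(y=1/U\) and \(y=1/V\) both satisfy
\(H(y_{n+1},y_{n-1})=F(y_n)\), where
\[
  H(y,z)=\Bigl(\frac1y+\frac bz\Bigr)^{-1},\qquad
  F(y)=\frac{y^2}{2qy+\epsilon}.
\]
For \(y,z>0\), the function \(H\) increases in each variable, and the
Cauchy--Schwarz inequality gives
\[
  \partial_yH+\partial_zH=\frac{y^{-2}+bz^{-2}}{(y^{-1}+bz^{-1})^2}
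  \ge\frac1{1+b}.
\]
Since \(H>0\), we have \(2qy+\epsilon>0\) at both ends of \([1/U_n,1/V_n]\),
and hence throughout this interval. There
\[
  F'(y)=\frac1{2q}\Bigl(1-\frac1{(2qy+\epsilon)^2}\Bigr)\le\frac1{2q}.
\]
Therefore \(F(1/V_n)-F(1/U_n)\) is at least \(\min\{w_{n-1},w_{n+1}\}/(1+b)\)
and at most \(w_n/(2q)\). This proves
\begin{equation}\label{eq:maximum}
  w_n\ge\kappa\min\{w_{n-1},w_{n+1}\}\qquad(n<m).
\end{equation}

Suppose that \(w_{n-1}\le w_n\) for some \(n\le m\). Then \eqref{eq:maximum}
at \(n-1\) forces \(w_{n-2}\le w_{n-1}/\kappa\), and by induction \(w\) tends
to zero at \(-\infty\). Otherwise \(w\) is strictly decreasing up to \(m\), and
\eqref{eq:maximum} gives the second alternative.
\end{proof}

\begin{proposition}\label{prop:gap}
We have \(h>0\) on \(E\).
\end{proposition}

\begin{proof}
Let \(U\) be a terminating solution at \(\lambda\), with index \(M\).
Suppose first that \(b=0\). For odd \(n\), the inequality \(U_n>0\) implies
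\(U_{n+1}>U_n\). So (2) forces \(M\) to be even and \(U_{M+1}\le0\), which means
\(U_M\ge2q\). Since \(0\le U_{M-1}=\phi_0(U_{M-2})\le q^2\), we obtain
\(\phi_1(q^2)\ge U_M\ge2q\), and Lemma~\ref{lem:bottom} applies.

Now let \(b>0\). Then \(U_n>0\) for \(n\le M\) by \eqref{eq:zero}, and
Lemma~\ref{lem:flip} places us in case (Q). Assume that \(h(\lambda)=0\).
By Proposition~\ref{prop:entropy}, every \(V(s)\) with \(s>0\) is positive and
does not tend to zero at \(+\infty\). Hence \(U\) is not one of them, and
\begin{equation}\label{eq:past}
  \limsup_{n\to-\infty}U_n>0 .
\end{equation}
If \(U\) has a nonpositive term, let \(N+1\) be the first index of one.
Otherwise \(U_n\to0\) as \(n\to+\infty\), and we choose \(N\) so that
\(2q-2U_n\ge1+b\) for all \(n\ge N\).

\smallskip
\emph{Step 1. The difference \(V(s)-U\) changes sign at most once up to
\(N\).} We use the discrete Sturm principle, as in the theory of twist
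maps~\cite{Angenent}. The precise claim is that, for \(s>0\) and \(j\le N\),
\begin{equation}\label{eq:order}
  V_j(s)<U_j\quad\Longrightarrow\quad V_i(s)<U_i\ \text{ for all }i\le j .
\end{equation}
Fix \(s_1>0\) and write \(D=V(s)-U\) for \(0\le s\le s_1\).
By \eqref{eq:families} and \eqref{eq:past}, there are arbitrarily negative
\(n_0\) with \(D_{n_0}<0\) for all such \(s\). Fix one of them. It suffices to
show that there are never indices \(n_0\le i<j\le N+1\) with
\(D_i\ge0\ge D_j\).

There are none at \(s=0\), and their existence is a closed condition on \(s\).
Suppose that \(s>0\) is the first parameter at which they exist.
At this parameter no positive term of \(D\) precedes a negative one in
\([n_0,N+1]\), since that would persist for smaller \(s\).
If \(D_i=0\), then \(i>n_0\) and \eqref{eq:zero} gives \(D_{i-1}<0<D_{i+1}\),
so we may replace \(i\) by \(i+1<j\). Thus we can assume \(D_i>0\).
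It follows that \(D\ge0\) on \([i,N+1]\) and \(D_j=0\).
By \eqref{eq:zero}, this requires \(j=N+1\) and \(D_N>0\).

In particular \(U_{N+1}=V_{N+1}(s)>0\), so \(U\) is positive and tends to zero.
The sequence \(W=-D\) has \(W_{N+1}=0\) and \(W_{N+2}=bD_N>0\).
If \(n\ge N+2\) and \(0\le W_{n-1}\le W_n\), then \(0<V_n(s)\le U_n\).
The coefficient in \eqref{eq:difference} is then at least \(2q-2U_n\ge1+b\),
which gives \(W_{n+1}\ge W_n\). By induction, \(U_n>W_n\ge W_{N+2}\) for all
\(n\ge N+2\). This contradicts \(U_n\to0\) and proves \eqref{eq:order}.

\smallskip
\emph{Step 2. The forward limits of \(V(1)\) lie above \(U\).}
Let \(V=V(s)\) with \(s>0\). We claim that
\begin{equation}\label{eq:decay}
  \frac1{V_n}-\frac1{U_n}\le\frac{\kappa^{\,j-n}}{V_j}\qquad(j\le n\le N).
\end{equation}
This is clear if \(V_n\ge U_n\). Otherwise \eqref{eq:order} allows us to apply
Lemma~\ref{lem:reciprocal} with \(m=n\). Since \(V\) tends to zero at
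\(-\infty\), the sequence \(w\) is unbounded by \eqref{eq:past}.
So the second alternative holds, and it gives \eqref{eq:decay}.

Take \(s=\tau^{2k}\) and \(j=-2k\) in \eqref{eq:decay}.
By \eqref{eq:families}, \(V_j(s)=V_0(1)\) and \(V_n(s)=V_{n+2k}(1)\). Hence
\[
  \liminf_{k\to\infty}V_{n+2k}(1)\ge U_n\qquad(n\le N).
\]
The positive solution \(V(1)\) is bounded by \eqref{eq:bound}, so its forward
even shifts have a subsequential limit \(Z\), again a bounded solution.
Define the positive \(2\)-periodic sequence
\[
  U^*_i=\sup\{U_n:n\le N,\ n\equiv i \bmod 2\}.
\]
We have shown that \(Z\ge U^*\) on \(\mathbb Z\), and by definition
\(U^*_n\ge U_n\) for \(n\le N\).

\smallskip
\emph{Step 3. The past of \(U\) converges to an orbit of period two.}
Since \(U\) terminates, it differs from \(Z\). By \eqref{eq:zero},
\(U_n<Z_n\) for \(n<N\). Apply Lemma~\ref{lem:reciprocal} to
\(w=1/U-1/Z\) with \(m=N-1\). The second alternative would give \(U_n\to0\) as
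\(n\to-\infty\), contrary to \eqref{eq:past}. Therefore
\(Z_n-U_n=w_nU_nZ_n\to0\), and so \(U^*_n-U_n\to0\) as \(n\to-\infty\).
In particular, \(U^*\) is a solution of \eqref{eq:U}.

The corresponding solution \(x^*\) of \eqref{eq:orbit} has period two, with
\(x_0^*<q<x_1^*\). Subtracting its two equations gives \(x_0^*+x_1^*=1+b\), so
\[
  4x_0^*x_1^*<(1+b)^2 .
\]
By \eqref{eq:zero}, \(D=U^*-U\) is positive for \(n<N\). It is bounded and
satisfies \eqref{eq:difference} with coefficients \(c_n=x_n+x_n^*\), which are
positive for \(n<N-1\). As \(n\to-\infty\), we have
\(c_nc_{n+1}\to4x_0^*x_1^*\). After an even shift, the product in
Lemma~\ref{lem:product} therefore tends to zero, while the lemma bounds it away
from zero. This contradiction shows that \(h(\lambda)>0\).
\end{proof}

\section{Comparing the two kinds of measures}\label{sec:compare}

The set \(E\cup\partial_2\) is compact. By Lemmas~\ref{lem:continuity}
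and~\ref{lem:right} and Proposition~\ref{prop:gap}, the number
\[
  \eta_0=\min\Bigl\{\tfrac12\log2,\ \min_{E\cup\partial_2}h\Bigr\}
\]
is positive. Let \(G=\{\lambda\in\Delta:0<h(\lambda)<\eta_0\}\), a relatively
open subset of \(\Delta\). Since \(G\) misses \(\partial_2\), its points have
\(b<1/3\). By Lemmas~\ref{lem:bottom} and~\ref{lem:flip}, and because
\(h(1/2,0)=0\),
\begin{equation}\label{eq:sides}
\begin{gathered}
  \text{on \(G\cap\partial_0\), every ergodic maximizing measure is
  alternating,}\\
  \text{on \(G\cap\partial_1\), no ergodic maximizing measure is alternating.}
\end{gathered}
\end{equation}

\subsection{The two kinds stay apart at low entropy}

\begin{lemma}\label{lem:apart}
Let \(\lambda_k\to\lambda\in G\), and let \(\mu_k\) be ergodic measures of
maximal entropy on \(X_{\lambda_k}\) that converge to \(\mu\).
If every \(\mu_k\) is alternating, then \(\mu(A_\lambda)=1\).
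If no \(\mu_k\) is alternating, then \(\mu(A_\lambda)=0\).
\end{lemma}

\begin{proof}
The first assertion holds because \(\{(\lambda,x):x\in A_\lambda\}\) is closed.
For the second, suppose that \(\mu(A_\lambda)>0\).
By Lemma~\ref{lem:continuity}, almost every ergodic component of \(\mu\) has
entropy \(h(\lambda)>0\). So the support of \(\mu\) contains a recurrent,
nonconstant, alternating solution \(x\). No term of \(x\) equals \(q\).
For \(b>0\) this follows from \eqref{eq:zero}, and for \(b=0\) such a term
would make \(x\) eventually constant. After a shift, the solution \(U\) of
\eqref{eq:U} corresponding to \(x\) is positive.

Each neighborhood of \(x\) has positive \(\mu_k\)-measure for all large \(k\).
We can therefore choose recurrent solutions
\(x^k\in X_{\lambda_k}\setminus A_{\lambda_k}\) converging to \(x\).
The corresponding sequence \(U^k\) takes both signs. By recurrence, it takes
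both signs at positive indices. Lemma~\ref{lem:limit} gives \(\lambda\in E\),
contrary to \(h(\lambda)<\eta_0\).
\end{proof}

\subsection{A continuum along which both kinds are maximal}

\begin{lemma}\label{lem:continuum}
Suppose that \(\Delta=\mathcal A\cup\mathcal B\), where \(\mathcal A\) and
\(\mathcal B\) are closed, \(\partial_0\subset\mathcal A\) and
\(\partial_1\subset\mathcal B\). Then \(\mathcal A\cap\mathcal B\) contains a
compact connected set \(\Gamma\) with \(h(\Gamma)\supset[0,\eta_0]\).
\end{lemma}

\begin{proof}
The function \(\psi=\dist(\cdot,\mathcal A)-\dist(\cdot,\mathcal B)\) vanishes
in \(\Delta\) exactly on \(\mathcal A\cap\mathcal B\). It is nonpositive on
\(\partial_0\) and nonnegative on \(\partial_1\). Parametrize \(\Delta\) by
\[
  \pi(s,t)=(1-s)\bigl(\tfrac12,0\bigr)+s(1-t)(1,0)
           +st\bigl(\tfrac23,\tfrac13\bigr),\qquad (s,t)\in[0,1]^2 .
\]
Let \(T_s(t)\) be the point of \([0,1]\) nearest to \(t-\psi(\pi(s,t))\).
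By the boundary signs, \(T_s(t)=t\) if and only if \(\psi(\pi(s,t))=0\).
Browder's theorem~\cite{Browder} states that, for a continuous family
\((T_s)_{s\in[0,1]}\) of self-maps of a compact interval, the set
\(\{(s,t):T_s(t)=t\}\) has a component meeting both \(s=0\) and \(s=1\).
Its image \(\Gamma\) under \(\pi\) contains the vertex \((1/2,0)\), where
\(h=0\), and meets \(\partial_2\), where \(h\ge\eta_0\).
The lemma follows from the continuity of \(h\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\mathcal A\) consist of \(\Delta\setminus G\) and all \(\lambda\in G\)
that have an alternating ergodic measure of maximal entropy. Define
\(\mathcal B\) in the same way with measures that are not alternating.
The two sets cover \(\Delta\) by Lemma~\ref{lem:continuity}, and
\eqref{eq:sides} gives \(\partial_0\subset\mathcal A\) and
\(\partial_1\subset\mathcal B\).

Both sets are closed. Indeed, let \(\lambda_k\) lie in one of them and converge
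to \(\lambda\in G\). For large \(k\) we have \(\lambda_k\in G\), and we choose
an ergodic maximizing measure \(\mu_k\) of the corresponding kind.
A limit point of these measures has maximal entropy by
Lemma~\ref{lem:continuity}. Almost all of its ergodic components have maximal
entropy too, and they are of the same kind as the \(\mu_k\) by
Lemma~\ref{lem:apart}.

Given \(\eta\in(0,\eta_0)\), Lemma~\ref{lem:continuum} supplies
\(\lambda\in\mathcal A\cap\mathcal B\) with \(h(\lambda)=\eta\).
This parameter lies in \(G\), so it has an ergodic measure of maximal entropy
of each kind. Finally \(b<1/3\) since \(\lambda\in G\), and \(b>0\) by
\eqref{eq:sides}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Suppose that \(\lambda\mapsto\mu_\lambda\) is a continuous choice. It is
defined on \(G\setminus\partial_0\). Let \(\mathcal A\) consist of
\(\Delta\setminus G\), the side \(\partial_0\), and all
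\(\lambda\in G\setminus\partial_0\) for which \(\mu_\lambda\) is alternating.
Let \(\mathcal B\) consist of \(\Delta\setminus G\) and the remaining points of
\(G\setminus\partial_0\). By Lemmas~\ref{lem:continuity} and~\ref{lem:apart}
and \eqref{eq:sides}, these remaining points cannot accumulate on
\(G\cap\partial_0\). Continuity of the choice and Lemma~\ref{lem:apart} then
show that \(\mathcal A\) and \(\mathcal B\) are closed.
Also \(\partial_1\subset\mathcal B\) by \eqref{eq:sides}.
But \(\mathcal A\cap\mathcal B\) misses \(G\), which contradicts
Lemma~\ref{lem:continuum}.
\end{proof}

\end{document}
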